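\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{First-order phase transition of fermionic light in air}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gases with higher order Kerr nonlinearities of alternating signs support solitons that resemble a Fermi gas at low power and a liquid droplet at high power. We prove that the two regimes can be separated by a true first-order transition, and give an explicit criterion for it. For single-humped four-term indices obeying a concavity condition, the relevant parameter is $\Gamma=n_6^2/(n_4n_8)$. There is no transition if $\Gamma\le128/45$, as in Oxygen, while two ground states coexist if $16/5<\Gamma<64/15$, as in air. With the reported coefficients of air, the transition lies within $6\%$ of the critical power, and the peak intensity jumps from below $4.2$ to above $14.8$ TW/cm$^2$. Air is therefore bistable in this model, although it lies outside the known multistability domain.
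\end{abstract}

\maketitle

A laser beam in a nonlinear medium can reproduce the thermodynamics of matter. The flat-top solitons of cubic-quintic (CQ) media, for instance, have a surface tension \cite{liquid}. For the higher order Kerr response reported in gases \cite{Loriot}, Novoa, Michinel and Tommasini \cite{NMT} identified two regimes by variational and numerical methods. In \emph{fermionic light} the central pressure grows as the square of the central intensity, while \emph{liquid light} obeys the Young-Laplace (YL) law. They described Oxygen and air as qualitatively alike, and converted one regime into the other by merging solitons in an external potential. The two laws describe the ends of the soliton family, and leave open whether a phase transition lies in between.

Later work suggests that it does not. Soliton multistability \cite{Kaplan} was found in this model in a parameter domain where the flat-top condition has three roots, but both gases fall outside that domain \cite{Ultra}. For CQ and related media, the monotonicity of the power conjectured in Ref.~\cite{LRN} has recently been proved \cite{Luo,Hajaiej,Ricaud}, which excludes a transition. Those theorems require every focusing term to be of lower order than every defocusing one, and do not cover alternating signs.

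In this letter, we prove that air does have a first-order transition, and that Oxygen has none. The main tool is a convexity property of the soliton profile, which allows instability to be read off from the peak intensity alone. The proofs are analytical, and use only two tabulated constants of the Townes beam.

A paraxial beam obeys $i\Psi_z+\nabla_\perp^2\Psi/(2k_0n_0)+k_0\Delta n\Psi=0$, where $\Delta n=\sum_{q=1}^4n_{2q}|\Psi|^{2q}$, $n_2,n_6>0$ and $n_4,n_8<0$. We measure intensities, $z$ and transverse lengths in units of $n_2/|n_4|$, $|n_4|/(k_0n_2^2)$ and $(|n_4|/2n_0)^{1/2}/(k_0n_2)$. Then
\begin{gather}
i\psi_z+\nabla^2\psi+f(|\psi|^2)\psi=0,\label{nls}\\
f(\rho)=\rho-\rho^2+\alpha\rho^3-\beta\rho^4,\label{quartic}
\end{gather}
and $\Gamma=\alpha^2/\beta=n_6^2/(n_4n_8)$. In units of $10^{-19}$, $10^{-33}$, $10^{-46}$ and $10^{-59}$ (cm$^2$/W)$^q$, the coefficients \cite{Loriot} are $(1.6,-5.2,4.8,-2.1)$ for $O_2$ and $(1.2,-1.5,2.1,-0.8)$ for air. Thus $O_2$ has $\alpha=2.84$, $\beta=3.82$, $\Gamma=2.11$. Air has $\alpha=11.2$, $\beta=512/15$, $\Gamma=3.675$, and its intensity unit is $80$ TW/cm$^2$.

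More generally, we allow any polynomial $f=\rho-\rho^2+\dots$ with negative leading coefficient such that
\begin{equation}
f'(\rho)-\rho f''(\rho)>0\qquad(\rho\ge0).\label{H}
\end{equation}
This says that the index is concave in the \emph{squared} intensity. For Eq.~\eqref{quartic} the minimum of the left side is $1-\alpha^3/(16\beta^2)$, which exceeds $0.9$ in both gases. Define $F=\int_0^\rho f$ and
\begin{gather*}
P=\rho f-F,\qquad B=-\rho^3(P/\rho^2)'=2P-\rho^2f',\\
D=\rho^2(F/\rho^2)'=f-2F/\rho .
\end{gather*}
Since $-P$ is the pressure of a uniform beam, $P/\rho^2$ compares the medium with the Fermi law, and $F/\rho^2$ is its running average.

By Eq.~\eqref{H}, $f'/\rho$ decreases, so $f$ has a single maximum. As $P'=\rho f'$, the flat-top condition $P=0$ has a single positive root $\rho_\infty$, located beyond that maximum. There $F/\rho$ attains its unique maximum $\omega_\infty$. In particular, all these media lie outside the domain of Ref.~\cite{Ultra}.

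By a \emph{soliton} we mean a localized solution $\psi=u(r)e^{i\omega z}$ with $u>0$, $u'<0$ for $r>0$, and $\omega>0$; the chemical potential of Ref.~\cite{NMT} is $-\omega$. Primes on radial functions denote $d/dr$, and integrals without limits are over the plane. Let $\rho=u^2$, $\rho_c=\rho(0)$ and $y=-u'/u$. Then $f(\rho_c)>\omega$, $y\to\sqrt\omega$ at infinity, and
\begin{equation}
y'=y^2-y/r+f-\omega.\label{ric}
\end{equation}
The power is $N=\int\rho$, and the energy is $E=T-\int F$ with $T=\int|\nabla u|^2$. A \emph{ground state} is a soliton minimizing $E$ among all fields of the same power. Integrating the stationary equation against $u'$, $r^2u'$ and $ru$ gives the standard identities
\begin{gather}
e(r)\equiv u'^2+F-\omega\rho=2\int_r^\infty\frac{u'(s)^2}{s}\,ds>0,\label{e}\\
\int_{|\mathbf x|<r}(F-\omega\rho)=\pi r^2e(r),\label{loc}\\
\int F=\omega N,\qquad T=\int P.\label{vir}
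\end{gather}
The central pressure is $p_c=e(0)=F(\rho_c)-\omega\rho_c$.

Let $L=-\nabla^2+\omega-f-2\rho f'$. By the Vakhitov-Kolokolov principle \cite{VK}, a soliton has an exponentially growing mode if and only if $\langle h,Lh\rangle<0$ for some real $h\perp u$. Local minima of $E$ at fixed $N$ are therefore linearly stable.

We also use the Townes profile $Q$, the unique positive radial decaying solution of $\nabla^2Q-Q+Q^3=0$, which is nondegenerate among radial functions \cite{Kwong}. It satisfies $\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4=N_c$, with $N_c\simeq11.70$ and $Q(0)\simeq2.206$ \cite{Fibich}. Every field obeys $\int\rho^2\le2NT/N_c$ \cite{Weinstein}.

Our results are the following.

\emph{(A) Every soliton with $D(\rho_c)\ge D(\rho)$ for all $0\le\rho\le\rho_c$ is linearly unstable.}

\emph{(B) Suppose that $F/\rho^2$ is not monotonic, and is below $1/2$ for all $\rho>0$. Then two ground states coexist at some power $N_t>N_c$, with peaks on opposite sides of a forbidden interval. At $N_t$ the propagation constant jumps and the minimal energy has a corner. For all $N$ near $N_t$ there are two distinct linearly stable solitons.}

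\emph{(C) Suppose that $P/\rho^2$ is nonincreasing. Then there is no soliton for $N\le N_c$, and exactly one for each $N>N_c$. It is the ground state and depends analytically on $N$.}

\emph{(D) In air, every soliton with peak intensity between $7.1$ and $12.1$ TW/cm$^2$ is unstable. There is a power $N_t\in(N_c,1.06N_c)$ such that all ground states have peaks below $4.2$ TW/cm$^2$ for $N<N_t$, and above $14.8$ TW/cm$^2$ for $N>N_t$. Both kinds exist at $N_t$.}

For Eq.~\eqref{quartic} we have
\begin{align*}
B&=\rho^3\left(\tfrac23-\tfrac32\alpha\rho+\tfrac{12}5\beta\rho^2\right),\\
-D&=\rho^2\left(\tfrac13-\tfrac12\alpha\rho+\tfrac35\beta\rho^2\right),\\
\tfrac12\rho^2-F&=\rho^3\left(\tfrac13-\tfrac14\alpha\rho+\tfrac15\beta\rho^2\right).
\end{align*}
The three discriminants show that (C) applies for $\Gamma\le128/45$, and (B) for $16/5<\Gamma<64/15$.

Let us first construct the ground states. For any nonzero field put $w[u]=\int F/\int\rho$, which is less than $\omega_\infty$. A stretching $u(\mathbf x/\lambda)$ multiplies $N$ by $\lambda^2$, and leaves $T$ and $w$ unchanged. Hence the minimal energy is
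\begin{equation}
\mathcal E(N)=\inf_{0\le w<\omega_\infty}[\mathcal T(w)-Nw],\label{leg}
\end{equation}
where $\mathcal T(w)=\inf\{T[u]:w[u]\ge w\}$ and $\mathcal T(0)=0$. This is a form of the known duality between energy and action \cite{dual}. Wide plateaus of intensity $\rho_\infty$ show that $\mathcal T$ is finite.

By rearrangement and stretching, a sequence with bounded $T$ and $w[u]\to w>0$ can be taken radial, nonincreasing and of unit power. A subsequence converges in every $L^q$ with $2<q<\infty$ \cite{Strauss}. So $\int F$ converges, while $N$ and $T$ can only drop in the limit. It follows that $\mathcal T$ is attained, is lower semicontinuous, and diverges as $w\to\omega_\infty$. Its minimizers have $w[u]=w$, since otherwise their amplitude could be reduced.

The trial field $\sqrt\lambda\,Q$ with small $\lambda$ gives $\mathcal E(N)<0$ for $N>N_c$, so a ground state exists at each such power. By Eq.~\eqref{vir} it has $w=\omega$ and $T=\mathcal T(\omega)$. By Eq.~\eqref{leg}, $\mathcal E$ is concave and $-\omega$ is the slope of a supporting line at $N$. Therefore $\omega$ never decreases as $N$ increases.

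To identify the low power regime, take any sequence of solitons with bounded powers. Since $f(\rho_c)>\omega>0$, the pairs $(\rho_c,\omega)$ are bounded, and we may assume that they converge. If $\rho_c$ has a positive limit, the profiles converge locally to a nonincreasing solution of finite power. The limit has $\omega>0$: otherwise $(ru')'<0$ at large $r$, and $u$ would become negative. The bound $\rho\le N/(\pi r^2)$ then yields uniform exponential decay. Thus the limit is a soliton, and $N$ and $E$ converge.

If instead $\rho_c\to0$, the same argument applies to $\rho_c^{-1/2}u(\rho_c^{-1/2}r)$. The limit solves the Kerr equation, so it is a rescaled Townes beam. Hence $N\to N_c$, $\omega/\rho_c\to Q(0)^{-2}$, and
\begin{equation}
p_c/\rho_c^2\to\tfrac12-Q(0)^{-2}\simeq0.2945.\label{fermi}
\end{equation}
This is the Fermi law of Ref.~\cite{NMT}. When $F<\rho^2/2$, every nonzero field of power $N_c$ has $E>0$. Ground states with $N\downarrow N_c$ must then follow this second alternative.

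The law also has an exact one-sided form. Applying the Cauchy-Schwarz inequality to Eq.~\eqref{e}, we find for every soliton
\begin{equation}
p_cN\ge4\pi\Big(\int_0^\infty uu'\,dr\Big)^2=\pi\rho_c^2.\label{cs}
\end{equation}

At high power, Eq.~\eqref{leg} gives $\mathcal E/N\to-\omega_\infty$. Ground states satisfy $-\mathcal E/N<\omega<F(\rho_c)/\rho_c\le\omega_\infty$. Hence $\omega\to\omega_\infty$ and $\rho_c\to\rho_\infty$, which is the flat-top limit where the YL law was obtained \cite{liquid,NMT}.

We now turn to intermediate powers. The key fact is that \emph{the inverse intensity $1/\rho$ of every soliton is a strictly convex function of $r^2$}. Its slope is $1/\theta$, where $\theta=r\rho/y$. By Eq.~\eqref{ric},
\begin{align*}
G&\equiv r\rho\,(1/\theta)'=y'-y/r+2y^2\\
&=f-\omega-2y/r+3y^2 .
\end{align*}
Differentiating once more, with $\rho'=-2y\rho$, gives
\begin{equation}
\begin{split}
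(r^2\rho G)'&=2r^2\rho y\,J,\\
J&=y/r+(2f-\rho f')-2\omega .
\end{split}\label{key}
\end{equation}
Suppose that $G<0$ on a maximal interval. There $(y/r)'=(G-2y^2)/r<0$. Also $2f-\rho f'$ decreases with $r$, because Eq.~\eqref{H} makes it increase with $\rho$. So $J$ decreases on the interval.

However, $r^2\rho G$ is negative inside the interval and vanishes at both ends, even if these are $0$ or $\infty$. Its derivative must therefore be negative at some point and positive at a later one, which contradicts Eq.~\eqref{key}. Hence $G\ge0$. Since $G$ is analytic and tends to $2\omega$, its zeros are isolated, and the convexity is strict.

Regarded as a function of $\rho$, then, $\theta$ increases strictly from $\theta(0)=0$. The area element is $\pi\theta\,|d\rho|/\rho^2$. For a polynomial $K=O(\rho^2)$, set $k(\rho)=\int_0^\rho K(s)s^{-2}ds$. An integration by parts gives
\begin{equation}
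\int K(\rho)=\pi\int_0^{\rho_c}[k(\rho_c)-k(\rho)]\,d\theta(\rho).\label{transfer}
\end{equation}
Thus $\int K<0$ whenever $K\not\equiv0$ and $k$ attains its minimum over $[0,\rho_c]$ at $\rho_c$, whatever the profile. This use of convexity is akin to the Berwald-Borell moment inequalities \cite{Borell}.

A second consequence concerns $T$. With $v=1/\rho$ and $s=r^2$, convexity gives $s\,dv/ds\ge v-v(0)$, so
\begin{equation}
T=\pi\int_{v(0)}^\infty s\frac{dv}{ds}\,\frac{dv}{v^3}\ge\frac{\pi}{2}\rho_c.\label{Tlow}
\end{equation}

To prove (A), we use the classical scaling test \cite{Ohta}. The compression $u_\ell(\mathbf x)=\sqrt\ell\,u(\sqrt\ell\,\mathbf x)$ preserves the power. By Eq.~\eqref{vir}, it changes the energy by $\int K_\ell$, where
\begin{equation}
K_\ell=(\ell-1)P(\rho)+F(\rho)-F(\ell\rho)/\ell.\label{Kl}
\end{equation}
The second derivative at $\ell=1$ is $\int B=2\langle h,Lh\rangle$, with $h=\partial_\ell u_\ell\perp u$. For $K=B$ one has $k=-D$. Under the hypothesis of (A), Eq.~\eqref{transfer} therefore gives $\langle h,Lh\rangle<0$, as required.

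For (B) we need a further fact: \emph{two ground states with the same $N$ and $\omega$ coincide}. Suppose that $u_1\ne u_2$ are two of them. We first separate their slopes, in the spirit of Ref.~\cite{PS}.

Assume that $u_1(r_1)=u_2(r_2)$ and $u_1'(r_1)=u_2'(r_2)$ for some $r_1,r_2>0$, so that $e_1(r_1)=e_2(r_2)$. Join the core $r<r_1$ of $u_1$ to the tail $r>r_2$ of $u_2$, stretched by $r_1/r_2$. By Eqs.~\eqref{loc} and \eqref{vir}, the new field has $\int(F-\omega\rho)=0$, that is, $w=\omega$. So does the field obtained by exchanging the labels. Their values of $T$ add up to $2\mathcal T(\omega)$, so both are minimizers and hence smooth. Continuity of the slope at the junction forces $r_1=r_2$. The two profiles then have the same Cauchy data, so $u_1=u_2$, a contradiction.

The difference between the radii at which $u_1$ and $u_2$ reach a given level is thus strictly monotonic in that level. Having equal powers, the profiles cross exactly once, say at intensity $\bar\rho$. Now $\Pi=2F-P$ is strictly convex, because $\Pi''=f'-\rho f''$. The function
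\[
\Pi(u_2^2)-\Pi(u_1^2)-\Pi'(\bar\rho)(u_2^2-u_1^2)
\]
consequently has the same strict sign on both sides of the crossing. But its integral is zero, since both states have power $N$ and $\int\Pi=2\omega N-\mathcal T(\omega)$. This proves the claim.

Assume now the hypotheses of (B). Then $D$ has a positive maximum, first attained at some $\rho_*$. Beyond the maximum of $f$, the function $\rho f'-f$ is negative: it starts negative and has derivative $\rho f''<f'\le0$. It is the derivative of $\rho D=P-F$, which is negative at $\rho_\infty$. Hence $\rho_*<\rho_\infty$.

By (A), no ground state has its peak in some interval $[\rho_*-\delta,\rho_*]$ with $\delta>0$. Call a ground state \emph{dilute} or \emph{dense} according as its peak is below or above this interval. We have shown that all ground states are dilute near $N_c$ and dense for large $N$. By the compactness established above and the continuity of $\mathcal E$, the powers carrying each kind form a closed subset of $(N_c,\infty)$.

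Let $N_t$ be the smallest power with a dense ground state. A limit from below gives a dilute one at the same power. Their propagation constants $\omega_+$ and $\omega_-$ differ by the claim just proved, and $\omega_-<\omega_+$ by monotonicity. So $\mathcal E$ has two different supporting lines at $N_t$, and the transition is of first order.

At $N_t$, the values of $\omega$ for the two kinds form disjoint compact sets. Some $w_0\in(\omega_-,\omega_+)$ thus belongs to neither, and $\mathcal T(w_0)-N_tw_0>\mathcal E(N_t)$. For $N$ near $N_t$, the function $\mathcal T(w)-Nw$ then attains a negative minimum on each of $(0,w_0)$ and $(w_0,\omega_\infty)$. The corresponding fields, stretched to power $N$, minimize $E$ over the open sets $w<w_0$ and $w>w_0$. They are two linearly stable solitons, and (B) follows.

Let us make these results explicit for air. The hypothesis of (A) holds from the first positive zero of $D$, at $\rho=0.0876$, up to $\rho_*=0.1513$. This gives the unstable interval in (D).

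Ground states must also resist finite compressions, which widens the gap. For $K=K_\ell$ we find $k=(\ell-1)^2\rho^2q_\ell(\rho)$, with
\[
q_\ell=\frac16-\frac{\ell+2}{12}\,\alpha\rho+\frac{\ell^2+2\ell+3}{20}\,\beta\rho^2 .
\]
This quadratic has two positive roots when $\Gamma>\frac{24}5(\ell^2+2\ell+3)/(\ell+2)^2$. For $0\le\ell\le4$ the right side is at most $18/5$, which is less than $3.675$.

For each $0<\ell\le4$, Eq.~\eqref{transfer} then excludes all peaks from the first root of $q_\ell$ to the minimum point of $\rho^2q_\ell$. The case $\ell=1$ is (A). These intervals vary continuously with $\ell$, so their union is connected. It reaches down to $5/96$ at $\ell=4$, and up to $0.1858\ldots$ as $\ell\to0$. Dilute ground states thus have $\rho_c<5/96$, and dense ones have $\rho_c>0.185$.

To locate the transition, we use two elementary bounds for air:
\begin{align*}
F&\ge0.4875\,\rho^2&&(0\le\rho\le0.2),\\
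P&\ge0.484\,\rho^2&&(0\le\rho\le5/96).
\end{align*}
The first ratio is smallest at $\rho=0.0876$, and the second at the right endpoint. The trial field $\sqrt\lambda\,Q$ with $\lambda=w/0.975$ now gives
\begin{equation}
\mathcal T(w)\le N_cw/0.975\qquad(w\le0.03).\label{Tup}
\end{equation}
A dilute ground state has $\omega<\rho_c/2<0.03$ and $\omega N=\int F\le T/0.968$. With Eq.~\eqref{Tup}, this yields $N<1.06N_c$. Since $\pi/(1.06N_c)>1/4$, Eq.~\eqref{cs} shows that
\begin{equation}
\tfrac14\rho_c^2<p_c<\tfrac12\rho_c^2
\end{equation}
throughout the dilute phase, which is therefore fermionic up to the transition. It follows that $\omega<\rho_c/4<0.0131$.

A dense ground state has $T>0.290$ by Eq.~\eqref{Tlow}. If it had $\omega\le0.024$, Eq.~\eqref{Tup} would give $T<0.289$. Hence $\omega>0.024$. As $\omega$ never decreases with $N$, no dilute ground state exists above $N_t$. This completes the proof of (D).

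It remains to prove (C), for which we adapt the radial quadratic form of Refs.~\cite{Luo,Hajaiej} to alternating nonlinearities. Let $h\perp u$ be radial, smooth and compactly supported. Define $\eta$, regular at the origin, by $(r^2\rho\eta)'=2ruh$, and put $\zeta=r\eta'/2$ and $\Lambda=(ru)'$. Then $h=\eta\Lambda+\zeta u$, $Lu=-2\rho f'u$, and $L\Lambda=2(f-\rho f'-\omega)u$. Expanding,
\begin{multline*}
\langle h,Lh\rangle=\int\Big[\eta(\eta\Lambda+2\zeta u)L\Lambda+\eta'^2\Lambda^2\\
-2\zeta u(2\eta'\Lambda'+\Lambda\nabla^2\eta)+\rho\zeta'^2-2\rho^2f'\zeta^2\Big].
\end{multline*}
The first term equals $(f-\rho f'-\omega)(r^2\rho\eta^2)'/r$. Since $dB=\rho\,d(f-\rho f')$, it integrates by parts to $2\int B[(\eta+\zeta)^2-\zeta^2]$. In the other terms we insert $\Lambda=u(1-ry)$ and $\nabla^2\eta=2\zeta'/r$, and integrate $\zeta\zeta'$ by parts. With $\kappa=y'+y/r$, the result is
\begin{multline}
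\langle h,Lh\rangle=\int\Big[\rho\,(\zeta'-2\zeta/r)^2+(6\kappa\rho-4P)\zeta^2\\
+2B(\eta+\zeta)^2\Big].\label{form}
\end{multline}

Equations~\eqref{ric} and \eqref{e} give $\kappa\rho=P+e>P$. Where $P<0$ we have $\rho>\rho_\infty$, so $f\ge f(\rho_c)>\omega$ and $\kappa>0$. Thus $6\kappa\rho-4P>0$ everywhere. Under the hypothesis of (C), $B$ is positive except at finitely many points. By density and Fatou's lemma, $\langle h,Lh\rangle>0$ for every nonzero radial $h\perp u$ in $H^1$.

The linearization of the stationary problem at fixed $N$ is a Fredholm operator of index zero, and this positivity makes it injective. Each soliton therefore continues uniquely and analytically in $N$. Nearby solutions remain positive, being lowest eigenfunctions of $-\nabla^2-f$, and decreasing \cite{GNN}. By compactness, the number of solitons is constant for $N>N_c$.

There is none for $N\le N_c$, because $T=\int P<\frac12\int\rho^2\le NT/N_c$. So, as $N\downarrow N_c$, all solitons approach the Townes beam after rescaling. By its nondegeneracy they lie on a single curve parametrized by $\omega$. On that curve $dN/d\omega\ne0$, since otherwise $h=\partial_\omega u$ would satisfy $h\perp u$ and $\langle h,Lh\rangle=0$. The number of solitons is therefore one, which proves (C).

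These results suggest a direct test. In air at $800$ nm, $N_c$ corresponds to $7.9$ GW. Within $6\%$ above this power, the peak intensity of the ground state jumps by a factor greater than $3.5$. At the same time, $\omega$ jumps from below $0.010$ to above $0.018$ cm$^{-1}$.

If the coefficients are additive in the gas densities, $\Gamma$ is independent of the pressure but can be tuned by the composition. Replacing a fraction $x$ of the air by Oxygen preserves Eq.~\eqref{H}, and gives the decreasing function
\[
\Gamma(x)=\frac{(2.1+2.7x)^2}{(1.5+3.7x)(0.8+1.3x)} .
\]
By (B) and (C), the transition survives for $x\le0.10$ and is absent for $x\ge0.25$.

These predictions refer to Eq.~\eqref{nls}, which omits ionization and dispersion, and to the central values of coefficients that have been disputed \cite{dispute}. A $13\%$ decrease of $\Gamma$ would take air out of the range of (B). The criteria themselves hold for any medium in the stated class. We have not decided the interval $128/45<\Gamma\le16/5$, nor excluded further transitions within either phase. We also do not claim that the dense state is already flat-topped at $N_t$.

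In conclusion, fermionic and liquid light are two ends of one analytic family in Oxygen, but are separated by a first-order transition in air. The difference is decided by comparing the equation of state of the uniform medium with the Fermi law. A single-humped index with a single liquid density is thus enough for soliton bistability, and the transition needs no external potential.

\end{document}
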